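# Width of the uncontrolled area-law phase in the stochastic control of quantum chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stabilizer Bernoulli circuit, a chaotic map built from random Clifford gates competes with a control map applied with probability $p$. Simulations on qubits place an entanglement transition at $p_{\rm ent}\approx0.27$, below the control transition at $p_{\rm ctrl}=1/2$, while the two merge at infinite local dimension. We prove that for every prime local dimension $q$, including $q=2$, the circuit has a volume-law phase, an uncontrolled area-law phase and a controlled phase. Our main result fixes the width of the middle phase up to absolute constant factors: $p_{\rm ctrl}-p_{\rm ent}\asymp(\ln q)/q^2$. The factor $q^{-2}$ arises because two successive sweeps of the circuit must fail at the same place. The logarithm comes from clustering in the random walk that drives the control transition.

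## I. Introduction

A chaotic map can be pinned to an unstable orbit by interrupting it at random times with a contracting map [1]. In a quantum system the contraction requires measurement and feedback, and measurements cause a transition of their own. Above a critical rate, the entanglement of trajectories drops from a volume law to an area law [2], and mixed states purify rapidly [3]. Ordinary expectation values detect the control transition but not the entanglement transition, so it matters how far apart the two lie.

Iadecola *et al.* [4] introduced the quantum Bernoulli circuit and found numerically that the transitions coincide under a nonlocal control map. LeMaire *et al.* [5] simulated a Clifford version with local control and found them separated, with $p_{\rm ent}\approx0.266$ and $p_{\rm ctrl}=1/2$. Pan *et al.* [6] observed a similar separation for Haar gates with local control. Allocca *et al.* [7] studied infinite local dimension, where the transitions merge again. For absorbing transitions of directed-percolation type, Piroli *et al.* [8] gave a scaling argument that the transitions coincide only at infinite dimension. To our knowledge, the published evidence for the phase diagram of Ref. [5] is numerical, and the rate at which the transitions merge has not been determined.

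Here we establish the three phases in the model of Ref. [5] and in its extension to every prime dimension $q$, and we show that the separation has order $(\ln q)/q^2$.

The mechanism is as follows. The circuit sweeps around a ring with random backtracking, and backtracks have lengths up to about $(1/2-p)^{-1}$. A chain of gates and resets loses its information at a rate of order $1/q$ per site, which suggests a separation of order $1/q$. However, neighbouring qudits are tied together twice, by the sweep that writes them and by the sweep that reads them. Both ties fail together at a rate of order $q^{-2}$. Information passes through a sweep only where it does not backtrack far. Such places form clusters, and the density of clusters is of order $(1/2-p)/\ln q$. Equating the two rates gives the result.

Several of our tools have precedents. Aharonov [9] used percolation to bound entanglement. The breaking of long chains at finite $q$ is the mechanism of Ref. [8]. Coding a tree by a random walk goes back to Harris [10], and we describe stabilizers by Pauli webs [11]. Our counting lemma is a stabilizer counterpart of the replica-free Peierls argument of McGinley, Ho and Malz [12]. The front weight in Sec. IV D is familiar from operator spreading [13].

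Section II defines the model and states the theorem. Section III treats the control transition and its random walk. Section IV proves the entanglement bounds, and Sec. V discusses them. The Appendix converts the bounds from random to fixed observation times.

## II. Model and Observables

### A. Circuit and main result

There are $L$ qudits of prime dimension $q$, with $L$ even. Each step applies $C_{\rm st}=T^{-1}R_L$ with probability $p$, and $B_{\rm st}=S_{\rm st}T$ otherwise. Here $T$ is the cyclic left shift, and $S_{\rm st}$ is a fresh uniformly random Clifford gate on qudits $L-1$ and $L$. The reset $R_L$ measures $Z$ on qudit $L$ and returns it to $|0\rangle$. For $q=2$ this is the circuit of Ref. [5].

Entropies are in units of $\ln q$. Let $S_{1/2}(t)$ be the entropy of qudits $1,\dots,L/2$ for a pure stabilizer initial state. Let $S_{\rm mix}(t)$ be the total entropy for the maximally mixed initial state. The following definitions are required to hold for all large $L$, uniformly in the pure initial state.

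- The **volume law** holds at $p$ if there is $a>0$ such that each of the following has probability at least $1-e^{-aL}$: $S_{1/2}(t)\ge aL$ at any given $t\ge L^2$, and $S_{\rm mix}(t)\ge aL$ at any given $t\le e^{aL}$.
- The **area law** holds at $p$ if there is $b$ such that $\overline S_{1/2}(t)\le b$ and $\Pr[S_{\rm mix}(t)>0]\le1/L$ for all $t\ge bL\ln L$.

**Theorem.** *There are absolute constants $p_0,c_1,c_2>0$ such that, for every prime $q$:*

1. *The area law holds for $\frac12-c_1\frac{\ln q}{q^2}\le p<\frac12$.*
2. *The volume law holds for $0\le p\le\frac12-c_2\frac{\ln q}{q^2}$.*
3. *The volume law holds for $0\le p\le p_0$.*

Since $p_{\rm ctrl}=1/2$ (Sec. III), any boundary $p_{\rm ent}$ between the volume-law and area-law regimes satisfies

$$
p_{\rm ent}\ge p_0,\qquad c_1\frac{\ln q}{q^2}\le p_{\rm ctrl}-p_{\rm ent}\le c_2\frac{\ln q}{q^2}. \tag{1}
$$

Below, $c$ and $C$ denote positive absolute constants, while $\kappa>0$ may depend on $p$ and $q$. We always take $L$ large at fixed $p$ and $q$.

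### B. The circuit as a tree on a cylinder

We hold the qudits fixed and move a *head*. Its height $X_t$ is the number of Bernoulli steps minus the number of control steps. Qudit $i$ is then site $X_t-L+i$ modulo $L$. A step $h-1\to h$ applies a gate to sites $h-1$ and $h$, and we say that this gate has height $h$. A step $h\to h-1$ resets site $h$. Heights are not reduced modulo $L$, and *line* $h$ is the world line of the site while it carries the label $h$.

For $p<1/2$ put

$$
r=\frac p{1-p},\qquad \eta=1-r,\qquad\text{so that}\quad 2(\tfrac12-p)\le\eta\le4(\tfrac12-p).
$$

Let $\tau_u$ be the first time the head reaches $u$. *Excursion* $u$ consists of the steps and gates between $\tau_u$ and $\tau_{u+1}$. Its depth $D_u$ is $u$ minus the lowest height it visits. Excursions are independent and identically distributed, up to translation.

Set $N=L-1$. We study the circuit formed by excursions $0,\dots,U-1$, where $U=nN$. To define events uniformly, we embed these in a two-sided sequence of excursions and call the added gates *fictitious*. Let $\mathcal N$ be the event that $D_u<L/2$ for all $0\le u<U$. Then $\Pr[\mathcal N^c]\le Ur^{L/2}$.

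On $\mathcal N$, line $h$ is finished before line $h+L$ begins. Let $\rho_h$ and $\gamma_h$ be the first and last gates of height $h$. The final output of line $h-1$ leaves $\gamma_h$ and enters $\rho_{h+N}$. We call this wire a *rung*. Every gate other than the $\rho_h$ receives $|0\rangle$ on its right input. If we discard the rungs and the wires that touch resets, each gate has just one earlier neighbour, through its left input. The remaining wires therefore form a tree.

Fix $u$, and for $h\le u$ let $g_h$ be the last gate of height $h$ up to time $\tau_u$. Between $g_h$ and $g_{h+1}$ the head stays at heights $\ge h$. So line $h$ runs without a reset from $g_h$ through $k_h\ge1$ gates of height $h+1$, ending at $g_{h+1}$. We call these $k_h$ wires, with the corresponding part of the walk, a *piece*. The pieces form the path leading backward from $\rho_u$ in the tree, which we call the *stem* $P_u$. The definition gives:

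> **(S)** If $u<u'$ and $m$ is the lowest height visited between $\tau_u$ and $\tau_{u'}$, then $P_u$ and $P_{u'}$ coincide on lines below $m$ and are disjoint on lines above $m$.

The *spine* $P_U$ passes through all the $\gamma_h$.

Place height $(k-1)N+x$ in column $x\in\{1,\dots,N\}$ and row $k$ of a cylinder. Rungs are then vertical, and final qudit $x\le N$ leaves column $x$ of row $n$. Qudit $L$ leaves $\gamma_U$.

Given an integer $M$, divide the columns into arcs with lengths between $M$ and $2M$. A *block* is the interval $(a,b]$ of heights in one arc of one row. An interval $(a,b]$ is *descended* if the head visits $a$ after $\tau_b$. "Near" means within an absolute constant number of blocks on the cylinder, or of boxes when blocks are grouped into boxes. "Far" means beyond a larger absolute constant.

A block that is not descended shields all lower heights from later steps. So consider a place that is not near height $0$ or $U$, and near which no block is descended. There the real gates are exactly those with heights in $[1,U]$. The initial and final wires are the rungs leaving that range, and the real and two-sided circuits define the same $\gamma_h$.

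Finally, call a family of events attached to places *$\delta$-sparse* if any $k$ of them at pairwise far places occur together with probability at most $\delta^k$. Events of probability at most $\delta$ that depend only on nearby excursions are $\delta$-sparse. A union of $j$ such sparse families is $j\delta^{1/j}$-sparse, because at least $k/j$ of any $k$ events have the same type.

## III. Control Transition

The order parameter is

$$
\hat m=\frac1L\sum_i\frac{q\,|0\rangle\langle0|_i-1}{q-1},
$$

which is the magnetization when $q=2$. The qudits whose latest operation was a reset are the leading $z$ qudits. A control step sends $z$ to $\min(z+1,L)$, and a Bernoulli step sends it to $\min(\max(z-1,0),L-2)$. Any qudit last touched by a gate is maximally mixed on average. Once all qudits have been touched, the mean of $\hat m$ given the walk is therefore $z/L$.

Since $z$ is a reflected biased walk, at times $t\ge L^2$ the mean of $\hat m$ is $O(1/L)$ for $p<1/2$ and $1-O(1/L)$ for $p>1/2$. This is the domain-wall argument of Refs. [4,5], and it gives $p_{\rm ctrl}=1/2$.

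From now on $p<1/2$, and we need finer information about the walk. The head ever falls $k$ below its present height with probability $r^k$. It rises by $j$ before falling by $i$ with probability

$$
\phi(i,j)=\frac{1-r^i}{1-r^{i+j}},\qquad \frac i{i+j}\le\phi(i,j)\le i\Big(\eta+\frac1{i+j}\Big). \tag{2}
$$

In particular,

$$
\pi_k:=\Pr[D_u\ge k]=\frac{r^k}{1+r+\dots+r^k},\qquad \frac{r^k}{k+1}\le\pi_k\le\frac{r^{k/2}}{k+1},\qquad \mathbb E D_u^2\le\frac4\eta. \tag{3}
$$

**Lemma 1.** *Any $k$ disjoint intervals of length $m$ are all descended with probability at most $(2r^m)^k$.*

*Proof.* Let $f_k$ be the supremum of this probability, with $f_0=1$. Suppose that the tops of exactly $j$ intervals have been reached when the lowest one is first descended. Then the head falls by at least $jm$ after reaching the $j$th top and before reaching the next. The Markov property gives $f_k\le\sum_{j=1}^kr^{jm}f_{k-j}$, and induction finishes the proof. ∎

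**Lemma 2.** *For fixed $u$, the pieces of $P_u$ are independent, and $\Pr[k_h>j]\le2^{-j}$. Any $j$ given pieces contain more than $5j$ wires with probability at most $2^{-j}$. For $h\le u-2$, the piece on line $h$ begins with the steps up, down, up, down with probability $p^2(1-p)^2$.*

*Proof.* The piece on line $h$ consists of $k_h-1$ loops above $h$ that avoid $u$, followed by one up step. This last-exit decomposition is unique, and the probability of a path is the product of the weights of its parts. So the pieces are independent, and a piece begins with prescribed loops with probability equal to their weight. The total weight of loops is at most $(1-p)r=p\le1/2$. Hence $\mathbb E(3/2)^{k_h}\le3$, and Markov's inequality gives the bound on $j$ pieces. ∎

Call $u$ *$\ell$-safe* if the head never visits $u-\ell$ after $\tau_u$. The next lemma is the source of the logarithm in Eq. (1).

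**Lemma 3.** *For an interval $I$ of heights,*

$$
\Pr[\text{no }u\in I\text{ is }1\text{-safe}]\le\frac{C\ln(e/\eta)}{\eta|I|}. \tag{4}
$$

*If $\eta\ell<1$, then*

$$
\Pr[\text{some }u\in I\text{ is }\ell\text{-safe}]\le\frac{\eta|I|+1}{\ln(1/\eta\ell)}. \tag{5}
$$

*Proof.* A height is 1-safe with probability $\eta$. Both $u$ and $u+k$ are 1-safe with probability $\eta\phi(1,k)=\eta(\eta+r\pi_k)$. By Eq. (3), $\sum_k\pi_k\le C\ln(e/\eta)$. The number of 1-safe heights in $I$ thus has mean $\eta|I|$ and variance at most $C\eta|I|\ln(e/\eta)$. Chebyshev's inequality gives Eq. (4).

For Eq. (5), condition on the largest $\ell$-safe height in $I$ being $u$. This event depends only on excursions $u,u+1,\dots$. The height $u-k$ is then $\ell$-safe with conditional probability at least $\phi(\ell,k)\ge\ell/(\ell+k)$. Summing over $0\le k\le1/\eta$ gives at least $\ell\ln(1/\eta\ell)$. On the other hand, the expected number of $\ell$-safe heights in $I$, extended downward by $\lfloor1/\eta\rfloor$, is at most $(|I|+1/\eta)\ell\eta$. Dividing gives the claim. ∎

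## IV. Entanglement Transition

### A. Area law

Assume $\eta\le4c_1(\ln q)/q^2$, with $c_1$ small enough that $p\ge1/3$.

Consider a gate, other than a $\rho_h$, that is immediately followed by a control step. It couples one line to a qudit that starts in $|0\rangle$ and is then measured. Pulled back through the gate, the measured operator is a uniformly random nontrivial two-qudit Pauli operator. It has the form $P\otimes Z^j$ with $P\ne\mathbb 1$ with probability

$$
\theta=\frac{(q^2-1)q}{q^4-1}=\frac q{q^2+1}.
$$

In that case the line is measured completely, and all Kraus operators have rank one. We call such a gate a *break*. For every measurement record, the final state is a tensor product over the connected components of the circuit with its breaks deleted. The initial state counts as one vertex.

Call a piece *broken* if it begins up, down, up, down and its second gate is a break. That gate cannot be a $\rho_h$. By Lemma 2, the pieces of $P_u$ on lines $h\le u-2$ are broken independently with probability $\alpha=p^2(1-p)^2\theta\ge c/q$.

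Put $\mu=p\theta$ and $\Lambda=\lceil4/\mu\rceil\le Cq$. For small $c_1$ we have $\eta\le\mu/4$, and hence $\pi_\Lambda\ge c/q$. Fix an integer $\ell\ge3$. Call $y$ a *separator* if both of the following hold:

- Excursion $y$ visits $y-\Lambda$. Let $t_*$ be the first such time.
- For every $u\in(y,y+\ell]$, the part of $P_u$ applied after $t_*$ contains a break.

This event depends only on excursions $y,\dots,y+\ell-1$.

**Lemma 4.** *A given $y$ is a separator with probability between $\pi_\Lambda/2$ and $\pi_\Lambda$.*

*Proof.* Condition on $D_y\ge\Lambda$ and on the history up to $t_*$. Put $z=y-\Lambda$. Call a later gate of height $z+1$ *attached* if its backward path in the tree meets no break applied after $t_*$.

Suppose that this path joins the earlier circuit on line $h\le z$. From its first visit to $h$ at or after $t_*$, the walk up to the gate then consists of $z+1-h$ pieces. No loop in these pieces is a single break followed by its reset. All loops together have weight $p$, and the excluded loop has weight $p(1-p)\theta$. Each piece therefore has total weight

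$$
\frac{1-p}{1-p+p(1-p)\theta}=\frac1{1+\mu}.
$$

Summing over $h$, the expected number of attached gates is at most $1/\mu$.

If $y$ is not a separator, then after some attached gate the head reaches $y+1$ before $z$. For each attached gate this has conditional probability $\phi(1,\Lambda)\le\eta+1/\Lambda\le\mu/2$. So the conditional failure probability is at most $1/2$. ∎

For a large constant $K$, choose

$$
\lambda=\frac1{q\eta}\ge\frac{\sqrt q}{4c_1},\qquad \ell=\lceil q\sqrt\lambda\,\rceil,\qquad M=\lceil K\max(q^2,1/\eta)\rceil .
$$

Call a block $I=(a,b]$ *good* if the following hold, and *bad* otherwise.

- **(A1)** It is not descended.
- **(A2)** For each $u\in I$, the head visits $u-\ell$ between $\tau_u$ and $\tau_{u+4M}$. Also, $P_u$ has a broken piece on one of the lines $u-\ell+1,\dots,u-2$.
- **(A3)** For some $h\in I$, the height $h+N$ is a separator and the piece of $P_{b+4M}$ on line $h$ is broken.

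**Lemma 5.** *For any $\delta>0$, we can choose $K$ and then $c_1$, independently of $q$, so that bad blocks are $\delta$-sparse.*

*Proof.* Failures of (A1) are $2e^{-K}$-sparse by Lemma 1. The other two conditions depend only on nearby excursions.

If the first part of (A2) fails, then either some $u\in I$ is $\ell$-safe or $(b,b+2M]$ is descended. By Eq. (5), (A2) therefore fails with probability at most

$$
\frac{2\eta M+1}{\ln(1/\eta\ell)}+r^{2M}+2M(1-\alpha)^{\ell-2}
\le\frac{CK(1+c_1\ln q)}{\ln q+\ln(1/c_1)}+e^{-K}+CK\lambda^4e^{-c\sqrt\lambda}.
$$

We used $\eta\ell\le2/\sqrt\lambda$ and $q\le\lambda^2$. The first and last terms vanish uniformly in $q$ as $c_1\to0$.

Let $Z$ count the heights $h$ satisfying (A3), and let $\beta$ be the probability in Lemma 4. The broken pieces and the separators depend on disjoint sets of excursions, so $\mathbb EZ=|I|\alpha\beta$, where $\alpha\beta\ge c/q^2$. Terms at distance at least $\ell$ are independent. Two distinct closer terms occur together with probability at most $\alpha^2\pi_\Lambda^2\le4\alpha^2\beta^2$, since the depths are independent. Chebyshev's inequality gives

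$$
\Pr[Z=0]\le\frac1{M\alpha\beta}+\frac{8\ell}M\le\frac CK.\qquad∎
$$

Call the real gates $\rho_h$ and $\gamma_h$, $1\le h\le U$, *terminals*. We need one more geometric fact:

> **(J)** If a tree path joins terminals at heights $h_1$ and $h_2>h_1+1$ and contains no other terminal, then $(h_1,h_2]$ is descended.

Indeed, otherwise $\gamma_{h_1+1}$ lies on the backward path from the higher terminal but not on that from the lower one. It then lies on the path joining them. The same argument shows that, on $\mathcal N$, a path from a final qudit to the initial state contains a terminal of height at most $L$.

**Lemma 6.** *Suppose that a terminal is not near height $U$ or the bottom row, and that all blocks near it are good. Then it is joined by break-free paths only to nearby terminals.*

*Proof.* Write the terminal as $\gamma_h$ or $\rho_{h+N}$. Choose heights $h_-<h<h_+$ satisfying (A3) in the two blocks adjacent to that of $h$. Let $Q$ consist of the real gates among

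$$
\{\gamma_x,\ \rho_{x+N}: h_-<x\le h_+\}.
$$

By (A1) and (S), the stems in (A3) agree with the spine on lines $h_\pm$, so the spine is broken there. By (A2), no nearby $\rho_u$ equals $\gamma_u$. Hence no rung joins $Q$ to another terminal.

Suppose that a break-free tree path joins $Q$ to a terminal outside $Q$, with no terminal in between. By (J) and (A1), its ends differ in height by at most $4M$. There are three cases.

1. Both ends are on the spine. The path then contains the piece on line $h_-$ or $h_+$, which is broken.
2. One end is $\rho_u$ and the other is on the spine. By (A2) and (S), the path contains the pieces of $P_u$ on lines above $u-\ell$. One of them is broken.
3. The ends are $\rho_{u'}$ and $\rho_u$, with $u'\le y<u$ for a separator $y=h_\pm+N$. The path contains all of $P_u$ after the time $t_*$ of that separator. If $u\le y+\ell$, this part has a break by definition. Otherwise it includes the pieces on lines above $u-\ell$, and (A2) supplies a break.

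Each case is a contradiction. ∎

Now follow a break-free path from a given terminal to a terminal $k$ blocks away, stopping if it comes near the bottom. By Lemma 6 and (J), it yields a self-avoiding chain of at least $k-C$ adjacent blocks, with diagonal adjacency allowed. Apart from a bounded number near height $U$, all these blocks are near bad blocks.

There are at most $8^k$ choices for the first $k-C$ blocks of the chain. Each choice requires $ck-C$ pairwise far bad blocks, which can be chosen in at most $C^k$ ways. For a small absolute $\delta$, the probability of such a path is therefore at most $Ce^{-k}$.

Let $F$ count the qudits in the first half whose component reaches the second half or the initial state. Set $F=L$ outside $\mathcal N$. The other qudits of the first half are in a pure state, so $S_{1/2}(\tau_U)\le F$. Summing over qudits, with $n=\lceil C\ln L\rceil$, gives

$$
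\mathbb EF\le CM,\qquad \Pr[S_{\rm mix}(\tau_U)>0]\le L^{-2}. \tag{6}
$$

The second bound holds because the final state is pure when no final qudit is connected to the initial state. With the Appendix, this proves part 1 of the theorem.

### B. Counting stabilizers

Up to phases, a one-qudit Pauli operator is a vector in $V=\mathbb F_q^2$, with symplectic form $\omega$. A gate acts as a uniformly random element of $\mathrm{Sp}(4,\mathbb F_q)$. A *web* assigns a vector to every wire, subject to three rules:

- Each gate maps its inputs to its outputs.
- The wires entering and leaving a reset each carry a multiple of $Z$.
- The initial wires carry an element of the initial stabilizer group.

A reset replaces the stabilizer group $G$ by $(G\cap Z^\perp)+\langle Z\rangle$. By induction, the final values of webs are exactly the final stabilizers. If $G_A$ is the subgroup supported on a set $A$ of final qudits, then [14]

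$$
q^{-S_A}=q^{-|A|}\,|G_A|. \tag{7}
$$

We take $A$ to be the first half in the pure-state problem and all qudits in the mixed-state problem. We consider only webs whose final value lies in $G_A$.

A gate is *active* if the web is nonzero on one of its legs. It then has a nonzero input and a nonzero output.

A *pattern* is a triple $(H,O,W)$. Here $H$ is a set of gates. Each wire in $O$ is a leg of a gate in $H$ or a final wire of $A$. Each wire in $W$ joins two gates of $H$. A web *displays* the pattern if all gates of $H$ are active, the web vanishes on $O$, and it is nonzero on each wire of $W$. The *weight* of the pattern is

$$
(1-q^{-4})^{-|H|}\,q^{-|O|}\,(1-q^{-2})^{|W|}. \tag{8}
$$

**Lemma 7.** *Fix the walk and a pattern. The expected number of elements of $G_A$ that come from a web displaying the pattern is at most $q^{|A|}$ times its weight.*

*Proof.* Condition on all gates outside $H$. Suppose that $e$ wires join two gates of $H$, which leaves $4|H|-2e$ external legs. Split $O$ into $o_1$ of these internal wires and $o_2$ other wires.

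Consider assignments that obey all rules except those at $H$, and that vanish on $O$ and on the final wires outside $A$. Every other gate preserves $\omega$. The form also vanishes on the initial group and on the wires at resets. So any two such assignments satisfy

$$
\sum_{\text{external outputs of }H}\omega\;-\sum_{\text{external inputs of }H}\omega\;-\sum_{\text{final wires of }A}\omega\;=\;0 .
$$

A wire with two roles is counted twice here. The values on these legs and final wires thus form an isotropic subspace, supported on at most $4|H|-2e+|A|-o_2$ copies of $V$. It has at most $q^{4|H|-2e+|A|-o_2}$ elements.

The internal wires admit at most $q^{2e-o_1}(1-q^{-2})^{|W|}$ assignments consistent with the pattern. The symplectic group is transitive on nonzero vectors. So an assignment that is nonzero at every gate of $H$ satisfies the omitted rules with probability at most $(q^4-1)^{-|H|}$. Multiplying the three factors gives the claim. ∎

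The lemma places no condition on the circuit away from the pattern. This allows a contour to pass through unfavourable regions without our having to count its shapes there.

Group the blocks into *boxes* with a fixed number of rows, and take $n$ to be a multiple of that number. Add a fictitious row of boxes on top, with spin 1 above $A$ and spin 0 elsewhere. In the mixed-state problem, also add a bottom row with spin 0.

A *link* is a pair of boxes sharing a side. Links near heights $0$ and $U$ are *exempt*. In the pure-state problem, so are links near the ends of $A$ or near the bottom.

**Lemma 8.** *There is an absolute $\delta_0>0$ with the following property. Suppose that each web assigns a spin 0 or 1 to each real box, and that the walk determines a set of bad links such that:*

- *The bad links are $\delta_0$-sparse.*
- *Every other nonexempt link has a list of nearby patterns, determined by the walk, with total weight at most $\delta_0$. Any web giving the link unequal spins displays a pattern on the list.*

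*Then, with $\kappa$ allowed to depend on the box size,*

$$
\mathbb E\big[q^{-S_{1/2}(\tau_U)};\mathcal N\big]\le Ce^{-\kappa\min(L,n)},\qquad
\mathbb E\big[q^{-S_{\rm mix}(\tau_U)};\mathcal N\big]\le Cne^{-\kappa L}. \tag{9}
$$

*Proof.* Choose a web for each element of $G_A$. The links with unequal spins form domain walls on the dual grid.

In the pure-state problem, one self-avoiding wall starts at an end of $A$ and reaches the other end or the bottom. We stop it when it comes near the bottom. In the mixed-state problem, one wall winds around the cylinder, and it has at most $n+1$ possible starting points. The length $k$ is at least $\kappa\min(L,n)-C$ in the first case and $\kappa L$ in the second. There are at most $4\cdot3^k$ walls of length $k$ from each starting point.

By a fixed rule, select $j\ge ck-C$ pairwise far nonexempt links on the wall. The web displays a pattern at each selected link that is not bad. These patterns are disjoint, so their weights multiply.

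By Eq. (7) and Lemma 7, the wall contributes at most $\delta_0^{j-j'}$ to the average of $q^{-S_A}$ over gates, where $j'$ selected links are bad. Averaging over the walk and using sparseness gives at most $(2\delta_0)^j$. For small $\delta_0$, the sum over walls gives Eq. (9). ∎

### C. Volume law close to the control transition

Assume $\eta\ge2c_2(\ln q)/q^2$. Since $\eta\le1$, a large $c_2$ forces $q$ to be large. Let the boxes be single blocks, with

$$
M=\big\lceil\max\big(q,\ K\ln(e/\eta)/\eta\big)\big\rceil .
$$

Give a real gate spin 1 if it is active and spin 0 otherwise. Give fictitious gates the boundary spin of their column. The spin of the block $(a,b]$ is that of $\gamma_b$.

A wire whose ends have unequal spins carries zero. Moreover, it either has an active real end or is a final wire of $A$. It therefore yields one of at most two patterns, of total weight at most $3/q$. Consequently, suppose that two gates with unequal spins are joined by wire-disjoint paths of lengths $n_1,\dots,n_j$. The web then displays a pattern from a list of total weight at most

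$$
\prod_{i=1}^j\frac{3n_i}q. \tag{10}
$$

We apply this to $\gamma_h$ and $\gamma_{h+1}$. Put $y=h+N$ and $\Delta=\max(D_y,\lceil q^{1/4}\rceil)$. When $\Delta\le q$, also put

$$
J=\lceil\Delta^{2/3}q^{1/3}\rceil,\qquad J'=\lceil\Delta^{1/3}q^{2/3}\rceil,
$$

so that $\Delta\le J\le J'\le q$. Let $\mathcal E_y$ be the event that both of the following hold:

- The head visits $y-\Delta-1$ between $\tau_{y+1}$ and $\tau_{y+1+J}$.
- $D_u\le J'$ for all $u\in[y-\Delta,y+J]$ other than $y$.

These conditions involve only excursions other than $y$. By Eqs. (2) and (3),

$$
\Pr[\mathcal E_y^c\mid D_y]\le\phi(\Delta+2,J)+\frac{\Delta+J}{J'}\le C\eta\Delta+C(\Delta/q)^{1/3}. \tag{11}
$$

We use up to three paths from $\gamma_h$ to $\gamma_{h+1}$.

1. The first is the piece of the spine on line $h$. It has $k_h$ wires.
2. If $\Delta\le q$, the second takes the rung to $\rho_y$, the tree path to $\rho_{y+1}$, and the rung back.
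3. If $\mathcal E_y$ also holds, the third follows the spine to $\gamma_{h-\Delta}$ and takes the rung to $\rho_{y-\Delta}$. It then follows the tree to $\rho_{y+1+J}$, takes the rung to $\gamma_{h+1+J}$, and returns along the spine.

These paths are wire-disjoint. Only the tree parts of the last two need checking. That of the second path lies on lines $\ge y-\Delta$ and is complete by time $\tau_{y+1}$. That of the third lies in $P_{y-\Delta}\cup P_{y+1+J}$. The first of these stems uses only lower lines. By $\mathcal E_y$, the wires of the second stem on lines $\ge y-\Delta$ are created after $\tau_{y+1}$.

By (S), the tree part of the second path spans at most $\Delta+1$ lines. The tree part of the third stays on lines $\ge y-\Delta-J'$. Suppose that every relevant run of $j\ge q^{1/4}$ pieces has at most $5j$ wires. The second path then has at most $C\Delta$ wires and the third at most $CJ'$. So Eq. (10) is at most $Ck_hY_y/q$, where

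$$
Y_y=\begin{cases}1,&\Delta>q,\\ \Delta/q,&\Delta\le q\text{ and }\mathcal E_y\text{ fails},\\ (\Delta/q)^{4/3},&\Delta\le q\text{ and }\mathcal E_y\text{ holds}.\end{cases}
$$

Equations (3) and (11) give

$$
\mathbb EY_y\le\pi_q+C\,\mathbb E\big[(\Delta/q)^{4/3};\Delta\le q\big]+\frac{C\eta}q\,\mathbb E\Delta^2
\le\frac Cq\,(1+\eta\sqrt q). \tag{12}
$$

Here we used $\mathbb E[D_y^{4/3};D_y\le q]\le Cq^{1/3}$ and $\mathbb E\Delta^2\le4/\eta+4\sqrt q$. Without the third path, Eq. (12) would contain an extra factor of $\ln q$, and the bounds in Eq. (1) would not match.

For a small $\delta>0$, now call a block $I=(a,b]$ *good* if the following hold.

- **(V1)** It is not descended.
- **(V2)** For some $u\in I$, the head does not visit $u-1$ between $\tau_u$ and $\tau_{u+4M}$.
- **(V3)** For each $u$ within $10M$ of $I$ or $I+N$, every run of $j\ge q^{1/4}$ pieces among the top $10M$ pieces of $P_u$ has at most $5j$ wires.
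- **(V4)** $\sum_{a\le h<b}k_hY_{h+N}\le\delta q$, where $k_h$ is taken from $P_{b+6M}$.

Failures of (V1) are $2e^{-K}$-sparse. The other conditions depend only on nearby excursions. By Eq. (4), (V2) fails with probability at most $C/K$. By Lemma 2, (V3) fails with probability at most $CM^32^{-q^{1/4}}$.

In (V4), $k_h$ and $Y_{h+N}$ are independent and $\mathbb Ek_h\le2$. Our choice of $M$ gives $M\le q+1+2Kq^2/c_2$ and $\eta M\le q+1+4K\ln q$. By Markov's inequality, (V4) fails with probability at most

$$
\frac{CM(1+\eta\sqrt q)}{\delta q^2}\le\frac{CK}\delta\Big(\frac1{c_2}+\frac1{\sqrt q}\Big).
$$

Choosing $K$ and then $c_2$ large makes bad blocks as sparse as we wish.

Declare a link bad if any block near it is bad. Near any other nonexempt link, (V1) ensures that the stem in (V4) agrees with the spine on all lines used. It also ensures that the height $u$ in (V2) has $\rho_u=\gamma_u$, so a single rung joins $\gamma_{u-N}$ to $\gamma_u$.

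For each block within distance two of the link, list the patterns constructed above for its lines, together with the patterns of one such rung. The total weight is at most $C(\delta+1/q)$. If none is displayed, the spin of $\gamma_h$ is constant along each nearby row and agrees between adjacent rows. The link then has equal spins.

Taking $\delta$ small verifies the hypotheses of Lemma 8. With the Appendix, this proves part 2.

### D. Volume law at small control rate

Now let $q$ be any prime. Use boxes of $8M$ rows, where $M$ is a large absolute constant. A real box has spin 0 if none of its gates is active, and spin 1 otherwise. Extend the web by zero into fictitious boxes of spin 0.

Declare a link bad if the head ever steps down from a height near it. By Lemma 1 with $m=1$, bad links are $CM^2r$-sparse. Near any other link there is exactly one gate at each height. The circuit there is a square lattice, with wires from $(x,k)$ to $(x+1,k)$ and to $(x,k+1)$.

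Suppose that such a link joins a box $B$ of spin 0 to a box $B'$ of spin 1. If $B'$ is fictitious, then at least $M$ specified final wires of $A$ vanish. This pattern has weight at most $2^{-M}$.

Otherwise $B'$ contains an active gate. Follow nonzero wires from it, forward or backward, to the slice $x+k=s_0$ through the centre of $B$. A forward path ends at most $3M$ rows above that centre, so it does not pass the top of $B$. We reach an active gate to the left or right of $B$. We treat the left; the other case follows by exchanging the two lattice directions.

For $s_0-M\le s\le s_0$, the slice $x+k=s$ crosses $B$ from side to side. Let $g_s$ be the rightmost active gate on this slice to the left of $B$, and let $x_s$ be its column. Since $g_s$ has a nonzero input, $x_{s-1}\ge x_s-1$. Since $g_{s-1}$ has a nonzero output and $B$ is inactive, $x_{s-1}\le x_s$. This leaves two cases.

- If $x_s=x_{s-1}$, the horizontal output of $g_{s-1}$ is zero. So its wire to $g_s$ is nonzero.
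- If $x_s=x_{s-1}+1$, the vertical input of $g_s$ is zero. So its wire from $g_{s-1}$ is nonzero.

The web thus displays a pattern with $M+1$ gates, $M$ zero legs and $M$ nonzero connecting wires. There are at most $CM2^M$ such patterns. By Eq. (8), their total weight is at most

$$
CM\Big(\frac{2q}{q^2+1}\Big)^M\le CM\Big(\frac45\Big)^M .
$$

Choose $M$ large and then $p_0$ small. The hypotheses of Lemma 8 hold for all $p\le p_0$ and all primes $q$. With the Appendix, this proves part 3.

## V. Discussion

For qubits, the theorem establishes the three phases observed in Ref. [5]. The breaks of Sec. IV A give a precise form to the suggestion made there that the finite disentangling probability of Clifford gates opens the intermediate phase. Equation (1) then connects the qubit model to the merged transition of Ref. [7]. The intermediate phase exists at every prime $q$, and its width closes as $(\ln q)/q^2$.

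The control transition also enters the entanglement problem directly. Heights at which the head never turns back have density $\eta$, but Lemma 3 shows that they cluster over a range of scales. Treating them as independent would give a width of order $q^{-2}$ and miss the logarithm.

Several questions remain open. We have not optimized the constants, and they do not give a useful numerical estimate of the qubit threshold. We have not shown that there is a single entanglement transition inside the interval allowed by Eq. (1), nor determined its exponents. Haar gates are not covered, since they have neither exact breaks nor a description by webs. Finally, the proof suggests a large-$q$ description by lines with rare cuts and rare bridges between them. If that description can be made exact, it would determine the limit of $q^2(p_{\rm ctrl}-p_{\rm ent})/\ln q$.

## Appendix: Fixed observation times

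Let $R=\max_{s\le t}X_s$. For $p<1/2$, the duration $\tau_1$ of an excursion has an exponential tail. One step changes $S_{1/2}$ by at most 3, so

$$
|S_{1/2}(t)-S_{1/2}(\tau_R)|\le3(t-\tau_R). \tag{A1}
$$

Also, $S_{\rm mix}$ never increases, because a reset never shrinks the stabilizer group.

**Volume law.** The bounds in Eq. (9) are uniform in the initial state, so by restarting at time $t-L^2$ we may take $t=L^2$. Choose $n$ between $(1-2p)L/4$ and $(1-2p)L/2$. Except with exponentially small probability, $U\le R\le L^2$.

For each $u\in[U,L^2]$, apply Eq. (9) and Markov's inequality to excursions $u-U,\dots,u-1$. A union bound shows that, for small $a$, all these $u$ satisfy $S_{1/2}(\tau_u)\ge2aL$, except with probability $e^{-\kappa L}$. Except with exponentially small probability, we also have $t-\tau_R\le aL/3$. Equation (A1) gives the half-cut bound, after decreasing $a$ if necessary.

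For the mixed state, take the smallest admissible $U\ge e^{aL}$. Then $\tau_U\ge e^{aL}$, and

$$
\Pr[S_{\rm mix}(\tau_U)<aL]\le Cn\,q^{aL}e^{-\kappa L}+Ur^{L/2}.
$$

This is at most $e^{-aL}$ for small $a$. Monotonicity covers all earlier times.

**Area law.** Take $n=\lceil C\ln L\rceil$ as in Eq. (6). For large $b$ and $t\ge bL\ln L$, we have $\tau_U\le t$ except with probability $e^{-\kappa L}$. Monotonicity and Eq. (6) give the purification bound.

Let $F_u$ be the variable $F$ of Sec. IV A, evaluated on excursions $u-U,\dots,u-1$. The time $\tau_{u-U}$ is independent of excursions $u-U,\dots,u$. Given those excursions, the event $R=u$ allows at most $\tau_{u+1}-\tau_u$ values of that time. Since $\sum_v\Pr[\tau_v=s]\le1$ for every $s$,

$$
\mathbb E[F_R;R\ge U]\le\mathbb E\tau_1\;\mathbb EF .
$$

The same inequality gives $\Pr[t-\tau_R=j]\le\Pr[\tau_1>j]$. Equation (A1) now yields

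$$
\overline S_{1/2}(t)\le CM\,\mathbb E\tau_1+3\sum_j j\Pr[\tau_1>j]+Le^{-\kappa L},
$$

which is bounded independently of $L$ and $t$.
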